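# Exact drift law on the Galton board with weak friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle falls through a periodic array of scatterers with finite horizon, under a constant force $f$ and a friction $\gamma$. We prove that as $\gamma\to0$ the cube of its speed becomes an explicit square-root diffusion. Without noise this holds until the particle first slows down. With rare and exponentially small random kicks it holds for all rescaled times. On the triangular lattice the resulting drift velocity is $1.3717\ldots D^{2/3}(\gamma|f|)^{1/3}$, where $D$ is the diffusion constant of the free billiard at unit speed. For stronger kicks, which may still vanish with $\gamma$, we prove this law in the true steady state. We also obtain the speed distribution and the transverse spreading of the flow.

---

A constant force heats a particle moving among elastic scatterers, and it bends the path of a hotter particle less. On the frictionless Galton board the speed therefore grows as $t^{1/3}$ while the drift dies out [1,2]. Chernov and Dolgopyat proved this and found a diffusion limit for the energy [3]. Linear friction stops the heating. The damped board was simulated by Hoover and Moran [4] and by Chepelianskii and Shepelyansky [5]. From numerical data and order-of-magnitude arguments, the latter obtained $v_f\propto(\gamma f)^{1/3}$ and $\langle v^2\rangle\propto f^{4/3}\gamma^{-2/3}$, and asked whether the chaotic regime can be treated rigorously at weak friction. Steady currents are understood rigorously when a Gaussian thermostat freezes the speed [6–8]. For many particles such a thermostat acts as a friction, and the velocity profile $\exp(-c|v|^3)$ was derived for stochastic collisions and supported numerically for billiards [9]. A recent mean-field limit for the billiard case leaves steady states open [10].

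Here we derive both laws of [5] from the billiard dynamics, with their exact prefactor. At high speed we follow the strategy of [3], which combines standard pairs with a comparison to the thermostatted billiard. In [3], however, energy conservation and a lid keep the speed high forever. With friction the particle returns again and again to low speeds, where hyperbolicity can fail. We control these visits by phase-volume estimates and a weak noise. The use of tiny noise to bypass a nonhyperbolic region is in the spirit of [11].

We take unit mass and a periodic array of disjoint smooth scatterers of positive curvature. The horizon is finite: every sufficiently long segment enters a scatterer. This includes the main case of [5], the triangular lattice of unit discs with spacing $2<R<4/\sqrt3$. Between elastic collisions,
$$\dot q=v,\qquad \dot v=f-\gamma v,$$
with $f\ne0$ fixed. Let $D$ be the diffusion matrix of the unit-speed billiard without force or friction, so that the covariance of its displacement grows as $2Dt$. It is positive definite [6], and it is a scalar for the triangular lattice. Put $d=f\cdot Df$ and $K=|v|^2/2$, and rescale:
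$$s=\gamma t,\qquad x=\gamma^{2/3}q,\qquad k=\gamma^{2/3}K,\qquad y=\gamma|v|^3=(2k)^{3/2}.$$
Initially $(q,\gamma^{1/3}v)$ has a fixed Lipschitz density with compact support.

Let $e$ be a unit vector with $e\cdot Df=0$, and put $z=e\cdot x$. The limiting process is
$$
\begin{gathered}
dy=(6d-3y)\,ds+\sqrt{18d\,y}\;dB,\qquad dz=\sqrt{2(e\cdot De)\,y^{1/3}}\;dB',\\
f\cdot x(s)=k(s)-k(0)+2\int_0^s k(s')\,ds',
\end{gathered}\tag{1}
$$
where $B,B'$ are independent Brownian motions and $x(0)=0$. Its law is unique by the Yamada–Watanabe theorem.

**Theorem 1 (no noise).** *For every $\varepsilon>0$, the process $(x,y)$ stopped when $y\le\varepsilon$ converges in law, as $\gamma\to0$, to (1) stopped in the same way.*

The process $y$ is a damped squared Bessel process of dimension $4/3$, so it does reach zero. To continue past this moment we add kicks at the times $n\tau$, $n\ge0$. A kick adds $\sigma G$ to the velocity, where $G$ is a standard Gaussian vector. It also moves the position by a Brownian motion reflected at the scatterers and run for a time $\sigma^2$. We assume
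$$\tau=\gamma^{-a},\qquad \exp(-\gamma^{-\alpha})\le\sigma\le1,\qquad \tfrac13<a<1,\quad 0<\alpha<a-\tfrac13 .\tag{2}$$
For example, $\tau=\gamma^{-0.9}$ and $\sigma=\exp(-\gamma^{-1/2})$ are allowed.

**Theorem 2 (all rescaled times).** *Under (2), $(x,y)$ converges in law to (1) on every bounded interval of $s$.*

**Theorem 3 (drift law).** *Assume (2), and let $\gamma\to0$ and $\gamma t\to\infty$. Suppose that either*

*(i) $\gamma t\le(1-a)|\ln\gamma|/7$, or*

*(ii) $a<1/2$ and $\sigma\ge\gamma^\nu$ for some $0\le\nu<(1-2a)/3$, with no upper bound on $t$.*

*Then, in probability,*
$$\frac{q(t)}{\gamma^{1/3}t}\to C_0\,\frac{Df}{d^{1/3}},\qquad \frac{\gamma^{2/3}}{t}\int_0^t|v|^2dt'\to C_0\,d^{2/3},\qquad C_0=\frac{\Gamma(1/3)}{3^{1/3}\,\Gamma(2/3)}=1.3717\ldots\tag{3}$$
*The time-averaged law of $y$ converges to the law with density proportional to $y^{-1/3}e^{-y/3d}$.*

*For fixed $\gamma,\sigma>0$, the averages in (3) converge almost surely as $t\to\infty$ to constants independent of the initial state. In case (ii) these constants tend to the limits in (3) as $\gamma\to0$.*

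We now give the proofs. Fix a small $\eta>0$, depending only on $a,\alpha,\nu$, and put $m=\lceil\ln^2\gamma\rceil$. For Theorem 1, $\tau=\gamma^{-1/2}$ is only an auxiliary time step. A quantity is *negligible* if it is smaller than every power of $\gamma$. Constants $C$ do not depend on $\gamma$, and all $o(\cdot)$ terms are uniform as $\gamma\to0$. Phase volume is measured modulo the lattice.

The flow multiplies phase volume by $e^{-2\gamma t}$. It is defined almost everywhere, forward and backward. Indeed, the collision map preserves the locally finite flux of $e^{2\gamma t}dq\,dv\,dt$ and increases $t$, so Poincaré recurrence excludes accumulation of collisions for almost all states. Between kicks we have the energy balance
$$K(t)-K(0)=f\cdot(q(t)-q(0))-2\gamma\int_0^tK\,dt'.\tag{4}$$

Call $K$ *admissible* if $\gamma^{-\eta}\le K\le2|f|^2\gamma^{-2}$. The estimates below also hold when these bounds are relaxed by a constant factor. As functions of path length, the direction $\omega=(\cos\theta,\sin\theta)$ and the energy obey
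$$\theta'=\frac{f\cdot\omega^\perp}{2K},\qquad K'=f\cdot\omega-\gamma\sqrt{2K}.\tag{5}$$
At admissible energies a flight is thus nearly straight. Its length $l$ lies between $l_{\min}>0$ and a constant, and it changes $K$ by $O(1)$.

Describe a collision by the boundary arclength $r$, the outgoing angle $\varphi$ to the normal, and $K$. Write $c=\cos\varphi$, and let $\kappa$ be the curvature. A flight is determined by its endpoints and its initial energy:
$$\varphi=\Phi^+(r,r_1,K),\qquad \varphi_1=\Phi^-(r,r_1,K),\qquad K_1=K+\Psi(r,r_1,K).$$
These functions are smooth *even at grazing*.

Write the energy in (5) as its initial value $K$ plus a bounded increment. The equations then depend smoothly on $1/K$ and on the bounded parameter $\gamma\sqrt{2K}$. To first order in $1/K$, the first equation is $\theta'=E\cdot\omega^\perp$ with $E=f/2K$, which defines the unit-speed thermostatted billiard. Hence $\Phi^\pm$ differ from their thermostat counterparts by $O(K^{-2})$, while $\partial_K\Phi^\pm=O(K^{-2})$, $\Psi=O(1)$ and $\partial_K\Psi=O(K^{-1})$. The same bounds hold for derivatives. Up to $O(1/K)$ we have the usual billiard formulas [12]
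$$\partial_r\Phi^+=-\kappa-\frac cl,\quad \partial_{r_1}\Phi^+=-\frac{c_1}l,\quad \partial_r\Phi^-=\frac cl,\quad \partial_{r_1}\Phi^-=\kappa_1+\frac{c_1}l.\tag{6}$$
Moreover, $\partial_{r_1}\Phi^+=-gc_1$ exactly, with a smooth $g=1/l+O(1/K)$. This is because moving the endpoint along the flight does not change the initial direction.

Put $c_*=\kappa_{\min}l_{\min}$ and $u=c+c_*$, and measure curves with the length element $d\ell=u|dr|$. A *standard pair* consists of a curve $W=\{(r,\varphi(r),K(r))\}$ and a probability density $\rho$ on it, with these properties:

- The slope $p=d\varphi/dr$ lies in $[\kappa_{\min}/2,\ \kappa_{\max}+1/l_{\min}+1]$.
- $|dK/dr|\le B_1u$, $\ |d^2\varphi/dr^2|\le B_2u^2$ and $|d^2K/dr^2|\le B_3u^2$.
- $|W|\le\delta_0$, and $W$ lies in one of the strips bounded by the lines $|\varphi|=\pi/2-j^{-2}$, $j\ge j_0$.
- $|d\ln\rho/d\ell|\le B_4|W|^{-2/3}$.

**Lemma 1.** *The constants can be chosen so that, at admissible energies, the next collision maps a standard pair to a mixture of standard pairs. If $W_j$ is the curve containing the $j$-th collision, then*
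$$\mathbb E\,|W_j|^{-1}\le\vartheta^j|W|^{-1}+C,\qquad\vartheta<1.$$
*Orbits are discarded here once they leave the admissible range.*

*Proof.* By (6),
$$-\frac{dr}{dr_1}=\frac{c_1}{c+l(p+\kappa)+O(1/K)}\le\frac{c_1}u,\qquad p_1=\kappa_1+\frac{c_1}l+\frac cl\frac{dr}{dr_1}+O(1/K).$$
So the slope condition is preserved, and
$$J:=|d\ell/d\ell_1|\le c_1/u_1\le\lambda:=(1+c_*)^{-1}.$$
Also $|\partial p_1/\partial p|\le c_1/u+O(1/K)$. Differentiating the formulas for $p_1$ and $K_1$ replaces $B_1,B_2,B_3$ by
$$(\lambda+o(1))B_1+C,\qquad(\lambda^2+o(1))B_2+C,\qquad(\lambda^2+o(1))B_3+C(1+B_1)(1+B_2).$$
These bounds are invariant if $B_1,B_2,B_3$ are chosen large in turn.

The ratio $J/c_1$ has bounded logarithmic derivative. Take $\delta_0\le j_0^{-3}$, and let $V$ be a piece of the image in one strip with $|V|\le\delta_0$. Then $|d\ln J/d\ell_1|\le C/c_1\le C|V|^{-2/3}$. Since $|W|\ge|V|\min_VJ$, the constant $B_4$ is replaced by $\lambda^{1/3}e^{C\delta_0^{1/3}}B_4+C$. This is at most $B_4$ for large $B_4$ and small $\delta_0$.

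At a distance $l\ge l_{\min}$ from $W$, neighboring flights separate at the rate $c+l(p+\kappa)+O(1/K)\ge c_*$ per unit $r$. Each nearby scatterer therefore produces at most two tangencies on $W$, and the image has a bounded number of smooth pieces. The same bound shows that
$$\text{the flights within distance }\beta\text{ of a tangency occupy length }O(\beta)\text{ in }W.\tag{7}$$

Suppose that one flight lands in the central strip. For small $\delta_0$, all the others hit the same scatterer unless they are intercepted, and an interception has $c_1=O(\sqrt{\delta_0})$. Interceptions remove only end intervals of $W$. Thus at most one component $V_i$ of the image lies in the central strip, and each other strip contains a bounded number. Consequently
$$\sum_i\max_{V_i}J\le\lambda+C\sum_{j\ge j_0}j^{-2}<1$$
for large $j_0$. The probability of $V_i$ is at most $e^{B_4\delta_0^{1/3}}(\max_{V_i} J)|V_i|/|W|$. Cut long components into pieces with lengths between $\delta_0/2$ and $\delta_0$. For small $\delta_0$ this gives $\mathbb E|W_1|^{-1}\le\vartheta|W|^{-1}+2/\delta_0$, which we iterate. ∎

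Mark a point in each scatterer, periodically. Let $\Delta_j$ be the jump between the marked points of collisions $j$ and $j+1$, and let $l_j$ be the flight length. We use two known facts about the thermostatted billiard with small $E$ and its SRB measure $\mu_E$. The constants are uniform in $E$.

**(T1)** The motion started from a standard pair, with the energy coordinate omitted, can be coupled to the stationary motion. For $n\ge C(1+|\ln|W||)$, outside an event of probability $C\vartheta_0^n$, the two have the same jumps $\Delta_j$ for $j\ge n$, and their lengths $l_n$ differ by $O(\vartheta_0^n)$. Here $\vartheta_0<1$. This is the coupling lemma of [7].

**(T2)** The covariances of the jumps decay exponentially. As $E\to0$,
$$\mu_E(l)\to\bar l,\qquad\mu_E(\Delta)=\bar l\,DE+o(|E|),\qquad\sum_{j\in\mathbb Z}\operatorname{Cov}_{\mu_E}(\Delta_0,\Delta_j)\to2\bar lD,$$
where $\bar l$ is the mean free path at $E=0$ [6–8].

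The drift per collision has order $1/K$, so the comparison with the thermostat must be more accurate than this. We achieve it by treating an orbit as a boundary value problem.

**Lemma 2.** *Start from a standard pair with admissible energy $K+O(1)$, and let $n\le3m$. The motion can be coupled to the thermostatted motion with $E=f/2K$, started from the same pair, so that outside an event of probability $CK^{-1.1}/|W|$ the first $n$ collisions occur on the same scatterers at points $O(K^{-1.9})$ apart.*

*Proof.* Put $\beta=K^{-1.2}$. Call an orbit *good* if it starts at distance at least $\beta$ from the ends of $W$, its flights stay at distance at least $\beta$ from the scatterers they do not join, and $c_1,\dots,c_n\ge\sqrt\beta$. By (7) and Lemma 1, the other orbits have probability at most $Cn\beta/|W|$.

Fix the scatterers of a good orbit and its last point $r_n$. The unknowns $r_0,\dots,r_{n-1}$ satisfy
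$$\varphi(r_0)-\Phi^+(r_0,r_1,K_0)=0,$$
$$\Phi^-(r_{j-1},r_j,K_{j-1})-\Phi^+(r_j,r_{j+1},K_j)=0,\qquad1\le j<n.$$
Here $K_j=K+O(n)$ is a function of $r_0,\dots,r_j$ with bounded first and second derivatives. These equations and their thermostat versions have $C^2$ norm $O(n^C)$, and they differ by $O(n^CK^{-2})$ in $C^1$.

By (6), their Jacobian matrix $M$ is tridiagonal up to entries $O(1/K)$. For $j\ge1$, column $j$ has the diagonal entry
$$2\kappa_j+c_j/l_{j-1}+c_j/l_j,$$
and its off-diagonal entries are at most $c_j/l_{j-1}$ and $c_j/l_j$. Column $0$ has the entries $p+\kappa_0+c_0/l_0$ and $c_0/l_0$. So $M$ is diagonally dominant by columns, with margin at least $\kappa_{\min}$, and $\|M^{-1}\|_{\ell^1}\le C$.

The inverse function theorem gives a solution $(\tilde r_j)$ of the thermostat equations within $K^{-1.9}$ of $(r_j)$, with the same $r_n$. Since the original orbit is good, this solution is a genuine orbit starting on $W$. Local uniqueness for the original equations shows that $r_0\mapsto\tilde r_0$ is injective.

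Equation $j$ involves no variable beyond $r_{j+1}$. Cramer's rule therefore gives, for either dynamics,
$$\left|\frac{dr_0}{dr_n}\right|=\frac{\prod_{j<n}g_jc_{j+1}}{|\det M|}.$$
Between the two orbits, $\det M$ and the $g_j$ change by factors $1+O(n^CK^{-1.9})$. Each $c_{j+1}$ changes by a factor $1+O(K^{-1.9}/\sqrt\beta)$, and the initial density by $1+O(K^{-1.9}/|W|)$. Thus $r_0\mapsto\tilde r_0$ preserves probability on good orbits up to a factor $1+O(K^{-1.1}/|W|)$. This defines the coupling. ∎

**Lemma 3.** *Start from a standard pair with admissible energy $K+O(1)$ and $|W|\ge e^{-b}$, where $m\le b\le K^{1-\eta}$. Let $t\le2\min(K^{3/2-\eta},\tau)$, $w=\sqrt{2K}$ and $\xi=q(t)-q(0)$. Then:*

*(a) Outside an event of negligible probability, the displacement up to time $t$ is at most $K^{1-\eta/4}$ and the energy stays $K(1+o(1))$.*

*(b) The first two moments are*
$$\mathbb E\xi=\frac tw\,(Df+o(1))+O(b),\qquad\mathbb E\,\xi\otimes\xi=tw\,(2D+o(1))+O(bK).$$

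An orbit that ceases to be defined is frozen. This can happen only on the exceptional event.

*Proof.* Let $\mathcal F_j$ be generated by $W_0,\dots,W_j$. The sum $S_j=\Delta_0+\dots+\Delta_{j-1}$ is $\mathcal F_j$-measurable and equals the displacement up to $O(1)$. Since curves contract backward, the time of collision $j$ varies by $O(1/w)$ on $W_j$.

Let $N$ be the first $j$ for which this time reaches $t$ somewhere on $W_j$, or $|S_j|\ge K^{1-\eta/4}/2$. By (4) and $\gamma\tau\to0$, the energy is $K(1+o(1))$ up to collision $N+3m$. Hence $N\le n:=C(1+tw)$.

Put $\epsilon_j=\min(1,K^{-1.1}/|W_j|)$. Lemma 1 gives
$$\mathbb E\sum_{j<N+m}\epsilon_j\le C(b+nK^{-1.1}).\tag{8}$$
Define
$$A_j=\Delta_{j+2m}^{\otimes2}+\sum_{i=m}^{2m-1}(\Delta_{j+i}\otimes\Delta_{j+2m}+\Delta_{j+2m}\otimes\Delta_{j+i}).$$
Lemma 2, (T1) and (T2) give
$$
\begin{aligned}
\mathbb E(\Delta_{j+m}\mid\mathcal F_j)&=\bar l\,(Df+o(1))/2K+O(\epsilon_j),\\
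\mathbb E(l_{j+m}\mid\mathcal F_j)&=\bar l+o(1)+O(\epsilon_j),\\
\mathbb E(A_j\mid\mathcal F_j)&=2\bar lD+o(1)+O(m\epsilon_j).
\end{aligned}\tag{9}
$$
When $|W_j|\le K^{-1.1}$ these bounds are trivial. Otherwise $m$ is large enough for (T1), and $\vartheta_0^m$ is negligible.

Shifting the index in $S_j$ by $m$ costs $O(m)$. The variables $\Delta_{j+m}-\mathbb E(\Delta_{j+m}\mid\mathcal F_j)$ split, according to $j$ modulo $m+1$, into $m+1$ martingale difference sequences. Doob's inequality, (8) and (9) give
$$\mathbb E\max_{j\le N}|S_j|\le C(m\sqrt n+n/K+b)\le\tfrac12K^{1-\eta/3}.$$
The same bound holds after any stopping time at which $|W_j|\ge e^{-2b}$. By Lemma 1, shorter curves occur before $N$ with negligible probability. Each further displacement by $K^{1-\eta/3}$ thus has conditional probability at most $1/2$. Reaching $K^{1-\eta/4}/2$ requires of order $K^{\eta/12}$ such displacements. This proves (a).

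By (a), the mean path length up to $N$ is $tw(1+o(1))+O(1)$. Summing the second line of (9) over $j<N$ yields
$$\bar l\,\mathbb EN=tw(1+o(1))+O(b).$$
Summing the first line now gives $\mathbb E\xi$. For the second moment, write
$$S_{j+2m+1}^{\otimes2}-S_{j+2m}^{\otimes2}=A_j+S_{j+m}\otimes\Delta_{j+2m}+\Delta_{j+2m}\otimes S_{j+m}.$$
Conditioned on $\mathcal F_{j+m}$, the last two terms have mean $O(K^{1-\eta/4}(K^{-1}+\epsilon_{j+m}))$. By (8), their total contribution is $o(n)+O(bK)$. The index shift costs $O(mK)$, and the third line of (9) completes (b). ∎

Lemma 3 also applies to smooth initial laws. Suppose that a density on admissible energies has supremum and Lipschitz constant at most $e^b$, with $b\ge m$. Describe a state by its last collision and the time elapsed since then. In these coordinates, cut the phase space into parallelepipeds of size $e^{-Cb}$, with one edge along $d\varphi/dr=\kappa_{\min}$, $dK=0$. Discard those that meet a strip boundary, a tangency or the end of a flight, and make the density constant on the others. For large $C$ the error in total variation is negligible. What remains is a mixture of standard pairs of length at least $e^{-C'b}$, each advanced by less than one flight.

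We turn to the kicked motion. A *step* starts just before a kick and lasts a time $\tau$, which is $h=\gamma\tau$ in rescaled units. The speed satisfies
$$|v(t)|\le|v(0)|+|f|/\gamma+\sigma\sum_{n\tau\le t}e^{-\gamma(t-n\tau)}|G_n|.$$
Every $L^p$ norm of the last sum is $O(1/\gamma\tau)$. So energies above the admissible range make a negligible contribution to all moments, uniformly in $t$. Put
$$K_*=\tau^{2/3}\gamma^{-\eta}.$$
Call a step *slow* if it starts with $K<K_*$, and *fast* if it starts with admissible $K\ge K_*$.

Given the state before a kick, the density after it is a Neumann heat kernel times a Gaussian. This density and its derivatives are bounded by a power of $1/\sigma$. On a fast step, Lemma 3 therefore applies with $t=\tau$ and $b=C\gamma^{-\alpha}$. Condition (2) gives $\gamma^{2/3}b=o(h)$.

Write $\delta$ for increments over the step, and $\mathbb E_n$ for expectation given its initial state. Lemma 3 and (4) give
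$$
\begin{aligned}
\mathbb E_n\delta x&=h\,[Df/\sqrt{2k}+o(k^{-1/2}+k)],\\
\mathbb E_n\delta x\otimes\delta x&=h\,[2\sqrt{2k}\,D+o(k^{1/2}+k^2)],\\
\delta k&=f\cdot\delta x-2hk(1+o(1))+\zeta .
\end{aligned}\tag{10}
$$
Here $\zeta$ is the contribution of the kick to the energy balance. On every step,
$$\mathbb E_n\zeta=O(\gamma^{2/3})=o(h),\qquad\mathbb E_n\zeta^2=O(\gamma^{2/3}k+\gamma^{4/3}).\tag{11}$$
On a fast step, the changes of $x$ and $k$ are $o(k)$ throughout, outside a negligible event. Taylor's formula and $e\cdot Df=0$ then give
$$
\begin{gathered}
\mathbb E_n\delta y=h[6d-3y+o(1+y)],\qquad\mathbb E_n(\delta y)^2=h[18d\,y+o(y+y^2)],\\
\mathbb E_n\delta z=o(h)(k^{-1/2}+k),\qquad\mathbb E_n\delta y\,\delta z=o(h)(k+k^{5/2}),\\
\mathbb E_n(\delta z)^2=h[2(e\cdot De)y^{1/3}+o(k^{1/2}+k^2)].
\end{gathered}\tag{12}
$$
The drift of $y$ and its error stay bounded as $y\to0$. This is why no separate boundary condition will be needed.

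Slow steps are controlled without any assumption on the dynamics at low speed.

**Lemma 4.** *Suppose that the density of $(q,v)$ just after a kick is at most*
$$\varrho=(\gamma/\tau)^{1/3}\gamma^{3\eta}.\tag{13}$$
*Then that step is slow with probability $o(1)$. If $x_n$ is its initial position, then*
$$\mathbb E\Big[\sup_{\rm step}\,(k+|x-x_n|)\,;\ \text{slow}\Big]=o(h).$$

*Proof.* Call a state of admissible energy $K$ *irregular* if it moves farther than $2K^{1-\eta/4}$ within the time $\min(K^{3/2-\eta},\tau)$. By Lemma 3(a), applied to Lebesgue measure, irregular states have negligible volume. Volume changes by a bounded factor during a step. Up to a negligible event, we may therefore assume that the orbit avoids irregular states at all integer times after the kick. We may also assume that $K\le2K_*$ just after the kick, which gives
$$\mathbb P(\text{slow})\le C\varrho K_*+o(1)=o(1).$$

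The speed grows by at most $|f|$ per unit time. If the energy exceeds $3K_*$ at some integer time, it is below $4K_*$ at the first such time. By (4) it then stays nearly constant until the end of the step, because $K_*^{3/2-\eta}\ge\tau$. Thus $K\le5K_*$ throughout.

Divide the step into consecutive blocks. A block starting at energy $K\ge\gamma^{-\eta}$ has duration $\lfloor K^{3/2-\eta}\rfloor$, and any other block has duration $1$. In a complete block the displacement per unit time is at most $C\gamma^{-\eta}(1+K)^{-1/2}$, where $K$ may be taken at any moment of the block. The last block contributes $O(K_*)$.

Phase volume is uniform in $K$. Hence the integral of the maximal displacement over these initial states is at most
$$C\big(K_*^2+\tau\gamma^{-\eta}K_*^{1/2}\big)\le CK_*^2.$$
The same bound holds for the integral of the maximal energy, and the position kick has bounded moments. After rescaling, the expectation is at most $C\gamma^{2/3}\varrho K_*^2=Ch\gamma^\eta$, up to a negligible term. ∎

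**Lemma 5.** *For small $\eta$, the bound (13) holds at all the times considered in Theorems 2 and 3.*

*Proof.* Kicks do not increase the supremum of a density, so the density at time $t$ is at most $C\gamma^{2/3}e^{2\gamma t}$. This proves (13) for $\gamma t\le(1-a)|\ln\gamma|/7$.

For case (ii) we use Nash's argument [13]. Kicks act by the heat semigroup $P_T$ on the product of a compact cell and $\mathbb R^2$. Its kernel is at most $C(T^{-1}+T^{-2})$. For a probability density $\rho$, put $U=\|\rho\|_2^2$. Then
$$U=\langle\rho,\rho-P_T\rho\rangle+\langle\rho,P_T\rho\rangle\le\tfrac T2\|\nabla\rho\|_2^2+C(T^{-1}+T^{-2}).$$
Optimizing over $T$ gives $\|\nabla\rho\|_2^2\ge C^{-1}\min(U^2,U^{3/2})$.

During a kick, $dU/dT=-\|\nabla\rho\|_2^2$. Between kicks, $U$ is multiplied by $e^{2h}$. Over $\lceil1/h\rceil$ steps these factors have a bounded product, while the total heat time is $\Theta\ge\sigma^2/h\ge1$. Therefore $U\le C/\Theta$ at the end, whatever the initial density.

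The adjoint evolution alternates the same kicks with the backward flow, and it changes mass only by a bounded factor. It obeys the same $L^1\to L^2$ estimate. Composing the two estimates bounds the density after $2\lceil1/h\rceil$ steps by
$$Ch/\sigma^2\le C\gamma^{1-a-2\nu}.$$
This is below $\varrho$ when $\nu<(1-2a)/3$ and $\eta$ is small. It applies at all later times, and the first bound covers the earlier ones. ∎

*Proof of Theorems 1 and 2.* For the kicked motion, (12) and Lemma 4 give
$$\mathbb Ey_{n+1}^2\le(1-5h)\,\mathbb Ey_n^2+Ch.$$
On fast steps, (10) also gives $\mathbb E_n\delta k\ge h(d/(2\sqrt{2k})-3k)$. Iterating the first inequality and summing the second, we obtain
$$\sup_n\mathbb Ey_n^2\le C,\qquad h\sum_{n<N}\mathbb E[k_n^{-1/2};\ \text{fast}]\le C(1+Nh).\tag{14}$$
Hence the error terms in (12), summed over $N$ steps, are $o(1+Nh)$ in mean. By Lemma 4, the same is true of the increments on slow steps and of the rescaled time those steps occupy.

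On a bounded interval of $s$, the pair $(y,z)$ thus has vanishing jumps. Its accumulated conditional drift and covariance differ by $o(1)$ in probability from the time integrals of the coefficients in (1). Since the limiting martingale problem is well posed, the diffusion approximation theorem [14, Theorem 7.4.1] gives convergence of $(y,z)$.

By (11), (14) and Doob's inequality, the partial sums of $\zeta$ over $N$ steps are $o(1+Nh)$ in mean. The energy balance then yields the formula for $f\cdot x$ in (1). As $f$ and $e$ are linearly independent, Theorem 2 follows.

Without noise, decompose the initial law on $\{y>\varepsilon\}$ into standard pairs. Apply Lemma 3 repeatedly with $t=\tau$, restarting at the stopping index of its proof. Each stage lasts $\tau+O(1/w)$. Only polynomially many collisions occur in bounded rescaled time, so by Lemma 1 all curves have length at least $e^{-Cm}$, outside a negligible event. We may thus take $b=Cm$, and (10) and (12) hold, with $\zeta=0$, as long as $y>\varepsilon$. The same approximation theorem applies up to this stopping time. The hitting time of $\varepsilon$ is almost surely a continuous functional of the limit, which is nondegenerate there. This proves Theorem 1. ∎

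*Proof of Theorem 3.* Put $S=\gamma t$, and let $\mu$ be the empirical distribution of $y_n$ over the steps up to time $t$. Let
$$\mathcal L=9d\,y\,\partial_y^2+(6d-3y)\,\partial_y,\qquad\psi(y)=e^{-py},\quad p>0.$$
On fast steps, (12) gives $\mathbb E_n\delta\psi=h(\mathcal L\psi+o(1))$ and $\mathbb E_n(\delta\psi)^2\le Ch$. Slow steps have probability $o(1)$ and contribute $o(h)$ to $\mathbb E|\delta\psi|$. Summing the increments and dividing by $S$ gives
$$\mathbb E\,|\mu(\mathcal L\psi)|\le C(S^{-1}+S^{-1/2})+o(1)\to0.$$

By (14), the random measures $\mu$ are tight. The Laplace transform $F$ of any limit point almost surely satisfies
$$(9dp^2+3p)F'(p)+6dp\,F(p)=0,\qquad F(0)=1.$$
Hence $F(p)=(1+3dp)^{-2/3}$. This identifies the stated law of $y$ and excludes an atom at zero.

Uniform integrability from (14) now gives
$$\frac1S\int_0^S2k\,ds\to(3d)^{2/3}\,\frac{\Gamma(4/3)}{\Gamma(2/3)}=C_0d^{2/3}.$$
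By the energy balance, $f\cdot x(S)/S$ has the same limit. By (12), (14) and Lemma 4, $z(S)$ is a martingale with variance $O(S)$ plus a term that is $o(S)$ in mean. So $e\cdot x(S)/S\to0$. Together these limits give (3).

Finally, fix $\gamma$ and $\sigma$. The kick has a positive continuous transition density, so the sets of bounded speed are small sets for the chain of states before the kicks. In addition,
$$\mathbb E_n|v_{n+1}|^2\le e^{-h}|v_n|^2+C(\gamma).$$
The chain is therefore positive Harris recurrent with a finite second moment, and the ergodic theorem holds from every initial state [15]. This gives the constant limits as $t\to\infty$. In case (ii), (3) holds for arbitrarily large $t=t(\gamma)$, so it holds for these constants. ∎

We close with some consequences. On the triangular lattice, with the particle mass $M$ restored, (3) reads
$$v_f\simeq C_0\,D^{2/3}\left(\frac{\gamma|f|}{M^2}\right)^{1/3},\qquad\langle v^2\rangle\simeq C_0\left(\frac{D|f|^2}{\gamma M}\right)^{2/3}.$$
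These are the two laws of [5], with the estimated mean free path replaced by the exact transport coefficient $D$. The constant $C_0$ depends neither on the board nor on the kicks. On an anisotropic board the drift points along $Df$, which need not be the direction of the force. The limiting law of the speed is that of a planar density proportional to $\exp(-\gamma|v|^3/3d)$, the profile predicted in [9] for the thermostatted gas.

The limit (1) also refines the picture of a finite mixing depth given in [5]. The transverse variance keeps growing linearly in time. For unit mass on the triangular lattice, the corresponding diffusion constant is
$$D_\perp=\frac{3^{1/3}}{\Gamma(2/3)}\,D\left(\frac{D|f|^2}{\gamma}\right)^{1/3}.$$
The depth estimated in [5] is the spread accumulated during one relaxation time $1/\gamma$.

Several questions remain open. Without noise, our theorem ends at the first slowdown, and we do not prove that a strange attractor exists. With exponentially small noise, the drift law is proved up to times of order $\gamma^{-1}|\ln\gamma|$, and we do not exclude later capture by a stable orbit passing through low speeds. Boards with infinite horizon, where $D$ diverges, are not covered.

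---

[1] J. Piasecki and E. Wajnryb, J. Stat. Phys. **21**, 549 (1979).

[2] P. L. Krapivsky and S. Redner, Phys. Rev. E **56**, 3822 (1997).

[3] N. Chernov and D. Dolgopyat, J. Amer. Math. Soc. **22**, 821 (2009).

[4] W. G. Hoover and B. Moran, Chaos **2**, 599 (1992).

[5] A. D. Chepelianskii and D. L. Shepelyansky, Phys. Rev. Lett. **87**, 034101 (2001); arXiv:cond-mat/0101006.

[6] N. I. Chernov, G. L. Eyink, J. L. Lebowitz and Ya. G. Sinai, Commun. Math. Phys. **154**, 569 (1993).

[7] N. Chernov, Ann. Henri Poincaré **2**, 197 (2001); **9**, 91 (2008).

[8] N. Chernov, H.-K. Zhang and P. Zhang, J. Stat. Phys. **153**, 1065 (2013).

[9] F. Bonetto and J. L. Lebowitz, arXiv:0909.4958; F. Bonetto, N. Chernov, A. Korepanov and J. L. Lebowitz, arXiv:1210.7720.

[10] R. Castorrini, arXiv:2610.27992.

[11] A. Blumenthal, J. Xue and L.-S. Young, Ann. of Math. **185**, 285 (2017).

[12] N. Chernov and R. Markarian, *Chaotic Billiards* (AMS, Providence, 2006).

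[13] J. Nash, Amer. J. Math. **80**, 931 (1958).

[14] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, New York, 1986).

[15] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, London, 1993), Chaps. 11, 14 and 17.
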